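\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title[On the Frobenius theorem for arbitrary positive operators]
{On the Frobenius theorem for arbitrary positive operators on Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the peripheral spectrum of an arbitrary positive operator $T$ on a complex Banach lattice, multiplicities included, from the action of $T$ on the positive cone. If $r(T)=1$, then the algebraic multiplicity of a primitive $h$-th root of unity equals the largest number of mutually disjoint approximate $h$-cycles of positive vectors. No growth, compactness or irreducibility condition is assumed. This extends the theorem of Frobenius on imprimitive matrices to all positive operators, and it contains Dobrick's recent solution of the cyclicity problem.

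We deduce that the essential spectrum is cyclic on the spectral circle and that the peripheral multiplicities increase with the operator. We also show that they always coincide with those of a permutation, and we prove a cyclicity theorem at every local spectral radius.
\end{abstract}

\maketitle

\noindent
{\it Math. Subj. Classification (2020)}: 47B65, 47A10, 47A11, 47A53, 46B42.

\section{Introduction}

Positive operators appear in probability, ergodic theory, population dynamics and the theory of evolution equations. The long-term behaviour of their powers is governed by the peripheral spectrum, that is, by the spectral values of maximal modulus. For a non-negative matrix with spectral radius $1$ this set was explained by Frobenius \cite{F12}. A primitive $h$-th root of unity occurs as an eigenvalue once for each irreducible block of spectral radius $1$ whose indices split into $h$ cyclically permuted classes, and there are no other peripheral eigenvalues. In particular, the peripheral spectrum is cyclic: together with $\la$ it contains all powers of $\la$.

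On Banach lattices even this last consequence was an open problem from the 1960s onwards. Lotz \cite{L68} and Krieger \cite{K69} proved it under growth conditions on the resolvent (for further results see \cite{S74}, \cite{G16}, \cite{G18}), and Dobrick \cite{D26} has recently proved it in general. Cyclicity restricts the shape of the peripheral spectrum. It does not say which points belong to it for a given operator, or with what multiplicities. The classical results on multiplicities assume that the spectral radius is a pole of the resolvent (\cite{NS66}, \cite{LS68}, \cite{C87}), and the comparison of the peripheral spectra of two operators $0\le S\le T$ in \cite{RW97} assumes a growth condition.

Our starting point is the paper of M\"uller and Peperko \cite{MP17}. For wide classes of additive or supremum preserving maps on cones, they showed that the Bonsall cone spectral radius and the local spectral radii have approximate eigenvectors inside the cone. Thus the cone detects one point of the peripheral spectrum of a positive operator. We show that on a Banach lattice it detects all of them, with their multiplicities.

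Let $T$ be positive and $r(T)=1$. An approximate $h$-cycle is a normalized family of pairwise disjoint positive vectors $x_0,\dots,x_{h-1}$ which satisfies
$$
Tx_0\ge x_1,\quad Tx_1\ge x_2,\quad\dots,\quad Tx_{h-1}\ge x_0
$$
up to errors of small norm. We prove that \emph{the algebraic multiplicity of a primitive $h$-th root of unity is the largest number of mutually disjoint approximate $h$-cycles with arbitrarily small errors}. Here points of the resolvent set have multiplicity $0$ and points of the essential spectrum have multiplicity $\infty$. The other points of the unit circle belong to the spectrum exactly when there are such cycles of every length. For reversible Markov operators and $h=1,2$, results of this kind are provided by the higher order Cheeger inequalities (\cite{LOT14}, \cite{Mi15}, \cite{Li15}). Our theorem holds for every positive operator on every Banach lattice.

It follows that the multiplicity of $\la^k$ is at least that of $\la$. This contains Dobrick's theorem, which we do not use, and the theorem of Lotz and Schaefer \cite{LS68}. It also follows that the multiplicities increase with the operator, which removes the growth condition from the comparison theorem of R\"abiger and Wolff \cite{RW97}. Further, an irreducible operator with a single peripheral Riesz point has a peripheral spectrum which is a finite group of simple eigenvalues. From this we obtain the complete list of possible peripheral multiplicities: they are those of permutations. Finally, the method reaches inside the spectrum and gives a cyclicity theorem on each circle whose radius is a local spectral radius.

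Section 2 contains the definitions and two standard constructions. Section 3 is devoted to the multiplicity formula, Section 4 to irreducible operators and permutations, and Section 5 to local spectral radii. The principal result is Theorem \ref{main}. The main results of the last two sections are Theorems \ref{irred}, \ref{perm} and \ref{local}.

\section{Preliminaries}

Throughout, $X$ is a complex Banach lattice with positive cone $X_+$, and $T$ is a positive linear operator on $X$. For the general theory we refer to \cite{S74} and \cite{LT79}. By $\si(T)$, $\si_{ap}(T)$ and $\si_{ess}(T)$ we denote the spectrum, the (complex) approximate point spectrum and the essential spectrum. The spectral radius $r(T)$ equals the Bonsall cone spectral radius of the restriction of $T$ to $X_+$. The essential spectral radius is $r_{ess}(T)$, and the local spectral radius at $x$ is $r_x(T)=\limsup_n\|T^nx\|^{1/n}$. The operator $T$ is irreducible if $\{0\}$ and $X$ are its only closed invariant ideals. We write $\TT$ for the unit circle, $\Gamma_h$ for the group of $h$-th roots of unity, and $\ZZ_h=\ZZ/h\ZZ$.

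A Riesz point of $T$ is an isolated point of $\si(T)$ whose spectral projection has finite rank. Let $r(T)\le1$ and $\la\in\TT$. The \emph{multiplicity} $m(\la,T)$ is $0$ if $\la\notin\si(T)$, the rank of the spectral projection if $\la$ is a Riesz point, and $\infty$ otherwise. Since $\la$ lies in the closure of the resolvent set, the punctured neighbourhood theorem shows that $m(\la,T)=\infty$ if and only if $\la\in\si_{ess}(T)$, and if and only if $\la-T$ is not upper semi-Fredholm. In that case $\la-T$ has restrictions of arbitrarily small norm to infinite dimensional subspaces (see \cite[Chapter III]{M07}).

Let $h\in\NN$ and $\e\ge0$. An \emph{$(h,\e)$-cycle} of $T$ is a family $(x_j)_{j\in\ZZ_h}$ of pairwise disjoint vectors in $X_+$ such that
$$
\Bigl\|\sum_{j}x_j\Bigr\|=1\qquad\hbox{and}\qquad\|(x_{j+1}-Tx_j)^+\|\le\e\quad(j\in\ZZ_h).
$$
Two cycles are called disjoint if their sums are disjoint. We define $N_h(T)\in\{0,1,\dots,\infty\}$ as the supremum of all $d\ge0$ such that $T$ has $d$ mutually disjoint $(h,\e)$-cycles for every $\e>0$.

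The multiplicity formula would fail with two-sided errors, and also without errors.

\begin{example}
The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ has the eigenvalue $1$ with multiplicity $2$, and both basis vectors satisfy $Tx\ge x$. However, its fixed space is one dimensional. The right shift on $\ell^2$ has $m(\la,T)=\infty$ for all $\la\in\TT$, but no non-zero $x\ge0$ satisfies $Tx\ge tx$ with $t>0$.
\end{example}

Two constructions will be used; ultrapowers and principal ideals are familiar tools of this theory from \cite{L68} and \cite{S74}. First, let $\widehat X$ be the ultrapower of $X$ along a free ultrafilter on $\NN$, and let $\widehat T$ be the induced positive operator. Then $\si(\widehat T)=\si(T)$. If $r(T)\le1$, $\la\in\TT$ and $d\in\NN$, we have the following facts.

\begin{itemize}
\item[(U1)] If $m(\la,T)<\infty$, then $m(\la,\widehat T)=m(\la,T)$.
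\item[(U2)] If $d\le m(\la,T)$, then $\widehat T$ has an invariant subspace $V$ of dimension $d$ with $(\la-\widehat T)^dV=\{0\}$.
\item[(U3)] $N_h(\widehat T)=N_h(T)$. If $d\le N_h(T)$, then $\widehat T$ has $d$ mutually disjoint $(h,0)$-cycles.
\end{itemize}

For (U1), note that the spectral projection of $\widehat T$ is the ultrapower of that of $T$. If $\la$ is a Riesz point, (U2) is linear algebra. Otherwise take the ultraproduct of $d$-dimensional subspaces on which the norm of $\la-T$ tends to $0$. For (U3), a sequence of $(h,1/n)$-cycles of $T$ defines an $(h,0)$-cycle of $\widehat T$. Conversely, finitely many disjoint vectors of $\widehat X_+$ with positive representatives $(x_{\alpha,n})_n$ also have the disjoint representatives $(x_{\alpha,n}-\sum_{\beta\ne\alpha}x_{\beta,n})^+$. After normalization, disjoint $(h,\e)$-cycles of $\widehat T$ with $\e>0$ therefore yield disjoint $(h,2\e)$-cycles of $T$.

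Second, let $u\in X_+$ be non-zero with $r_u(T)\le1$, and let $p\ge2$ be an integer. Put
$$
T_p=(1+p^{-2})^{-1}T,\qquad e=\sum_{n=0}^\infty T_p^nu .
$$
Then $u\le e$ and $T_pe\le e$. By Kakutani's theorem we identify the ideal generated by $e$ with a space $C(K)$, where $K$ is compact and $e$ is the constant function $1$. We call it \emph{the space associated with $u$ and $p$}, and we suppress its dependence on $p$ in the notation. It is invariant under $T$, and $T_p$ is a contraction for the supremum norm $\|\cdot\|_\infty$.

Let $\mathcal M$ be the set of Baire measures on $K$ induced by the positive functionals on $X$ of norm at most $1$. For $1\le q<\infty$ the formula
$$
\|f\|_q=\bigl\|\,|f|^q\bigr\|^{1/q}=\max_{\varphi\in\mathcal M}\|f\|_{L^q(\varphi)}
$$
defines a lattice norm on $C(K)$. It is the $q$-convexification of the norm $\|\cdot\|_1=\|\cdot\|$ of $X$ (see \cite[Section 1.d]{LT79}). Clearly
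\begin{equation}\label{norms}
\|f\|_q\le\|f\|^{1/q}\|f\|_\infty^{1-1/q},\qquad \|f\|\le\|e\|^{1-1/q}\|f\|_q .
\end{equation}
The corresponding operator norms on $C(K)$ are denoted by the same symbols.

If $v\in C(K)$ and $\|v\|_p=1$, choose $\varphi\in\mathcal M$ with $\int|v|^pd\varphi=1$. The operator $T_p$ is given by a sub-Markov kernel on the Baire sets of $K$. We make this kernel Markov by adding an absorbing point, at which all functions on $K$ are set equal to $0$. \emph{The chain associated with $v$} is the Markov chain $(Y_n)_{n\ge0}$ with this kernel and with initial law $|v|^p\varphi$. Thus $v(Y_0)\ne0$ almost surely, and
\begin{equation}\label{chain}
\EE\bigl[f_0(Y_0)\cdots f_n(Y_n)\bigr]=\int_{\{v\ne0\}} f_0\,T_p\bigl(f_1T_p(f_2\cdots T_pf_n)\bigr)\,|v|^p\,d\varphi
\end{equation}
for $f_0\in L^1(|v|^p\varphi)$ and $f_1,\dots,f_n\in C(K)$.

\section{Results on the peripheral spectrum}

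The multiplicity formula rests on three lemmas. The first is a form of the Riesz--Thorin theorem and a special case of Calder\'on's interpolation theory \cite{Ca64}. We give the short argument.

\begin{lemma}\label{interp}
Let $C(K)$ be the space associated with $u$ and $p$, and let $A$ be a linear operator on $C(K)$ which is bounded for $\|\cdot\|_1$ and for $\|\cdot\|_\infty$. Then
$$
\|A\|_q\le\|A\|_1^{1/q}\|A\|_\infty^{1-1/q}\qquad(1<q<\infty).
$$
\end{lemma}

\begin{proof}
Let $f\in C(K)$, $\varphi\in\mathcal M$, $\delta>0$ and $q'=q/(q-1)$. Let $g$ be a simple function of norm $1$ in $L^{q'}(\varphi)$. The function
$$
F(s)=\int_{\{g\ne0\}} A\bigl(f(|f|+\delta)^{qs-1}\bigr)\,g\,|g|^{q'(1-s)-1}\,d\varphi
$$
is entire, and it is bounded on the strip $0\le{\rm Re}\,s\le1$. Its modulus is at most $\|A\|_\infty$ for ${\rm Re}\,s=0$ and at most $\|A\|_1\|(|f|+\delta)^q\|$ for ${\rm Re}\,s=1$. Moreover, $F(1/q)=\int (Af)g\,d\varphi$. Apply the three lines theorem, let $\delta\to0$, and take the supremum over $g$ and $\varphi$.
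\end{proof}

If $r(T)\le1$ and $p$ is large, Lemma \ref{interp} shows that even powers of $T$ with exponents proportional to $p$ are almost contractive for $\|\cdot\|_p$. Exponential decay in $X$ is still visible in this norm at such exponents. The next lemma compares these two effects.

\begin{lemma}\label{key}
Let $r(T)\le1$, $\mu\in\TT$ and $m(\mu,T)<\infty$. Let $P$ be the spectral projection of $T$ at $\mu$, with $P=0$ if $\mu\notin\si(T)$. Put $A=\frac12(I+\bar\mu T)$ and $B=\frac12(I+T)$. Suppose that $u\in X_+$, $w\in\ker P$, $c\ge1$ and an integer $k\ge0$ satisfy $|w|\le cT^ku$ and
\begin{equation}\label{keyineq}
(1+c)u\le|A^nw|+cB^nT^ku\qquad(n\in\NN).
\end{equation}
Then $u=0$.
\end{lemma}

\begin{proof}
Write $m=m(\mu,T)$. Then $(I-A)^mP=0$, and the spectrum of $A$ on $\ker P$ lies in the open unit disc. So there are $C\ge1$ and $\gamma\in(0,1)$ with $\|A^n(I-P)\|\le C\gamma^n$ for all $n\ge0$. Put $a=4^{-m-1}c^{-1}$ and fix $L\in\NN$ with $\gamma^L<a$.

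Suppose that $u\ne0$. The space associated with $u$ and $p$ contains $w$. For $D=A^{Lp}$ we have $(I-D)^mP=0$. The binomial formula gives, for all $j\ge0$,
$$
\|D^j(I-D)^m\|_1\le2^mC\gamma^{Lpj},\qquad\|D^j(I-D)^m\|_\infty\le2^m\exp\frac{L(j+m)}p .
$$
Let $p$ be so large that $\gamma^L\exp(L/p)\le a$ and $C^{1/p}\exp(Lm/p)\le2$. By Lemma \ref{interp},
\begin{equation}\label{decay}
\|D^j(I-D)^mw\|_p\le2^{m+1}a^j\|w\|_p\qquad(j\ge0).
\end{equation}
Since $Pw=0$, the first inequality in (\ref{norms}) shows that $\|D^jw\|_p=O(a^j)$ as $j\to\infty$. Hence for $l\ge1$
$$
D^j(I-D)^{l-1}w=\sum_{i=j}^\infty D^i(I-D)^lw,
$$
with convergence in $\|\cdot\|_p$. As $a\le1/2$, this identity lowers the exponent of $I-D$ in (\ref{decay}) by one at the cost of a factor $2$. After $m$ steps we obtain
$$
\|Dw\|_p\le2^{2m+1}a\|w\|_p=\frac{\|w\|_p}{2c}\le\frac12\|T^k\|_p\|u\|_p .
$$
Now (\ref{keyineq}) with $n=Lp$ yields
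$$
1+c\le\Bigl(\frac12+c\|B^{Lp}\|_p\Bigr)\|T^k\|_p .
$$
By Lemma \ref{interp}, $\|B^{Lp}\|_p\le\|B^{Lp}\|^{1/p}\exp(L/p)$, which tends to $r(B)^L\le1$ as $p\to\infty$. Similarly $\limsup_p\|T^k\|_p\le1$. Thus $1+c\le\frac12+c$, a contradiction.
\end{proof}

The third lemma produces disjoint positive vectors from generalized eigenvectors. They are separated according to the direction of a vector of eigenfunctions, an idea used for graph Laplacians in \cite{LOT14}.

\begin{lemma}\label{tower}
Let $r(T)\le1$ and $h,d\in\NN$, and let $\la\in\TT$ have order $h$ or infinite order. Suppose that $T$ has an invariant subspace $V$ of dimension $d$ with $(\la-T)^dV=\{0\}$. Then for every $n\ge h$ there are vectors $y_{i,l}\in X_+$ $(1\le i\le d,\ 0\le l\le n)$ such that
\begin{itemize}
\item[(a)] $y_{i,l+1}\le Ty_{i,l}$ for $0\le l<n$;
\item[(b)] $\|y_{i,0}\|\le1$ and $\|y_{i,n}\|\ge1/(8n)$;
\item[(c)] $y_{i,l}\wedge y_{i',l'}=0$ unless $i=i'$ and $l\equiv l'\pmod h$.
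\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the sum of the moduli of the vectors in a basis of $V$. For each $p$, the space $C(K)$ associated with $u$ and $p$ contains $V$. For $c,\xi\in\CC^d$ we write $c\cdot\xi$ for the bilinear pairing and $|\xi|$ for the Euclidean norm. The proof has four steps.

\medskip
\noindent{\bf I.} \emph{A limiting norm.}
Choose an Auerbach basis $Z=(z_1,\dots,z_d)$ of $(V,\|\cdot\|_p)$, and regard $Z$ as a continuous map $K\to\CC^d$. The norms $\nu_p(c)=\|c\cdot Z\|_p$ on $\CC^d$ lie between the $\ell^\infty$-norm and the $\ell^1$-norm. From now on $p\to\infty$ along a subsequence on which they converge locally uniformly to a norm $\nu$.

Let $U=\bar\la T|_V$, and let $U_p$ be the matrix of $U$ in the basis $Z$. This matrix is unipotent. By Lemma \ref{interp}, the norm of $U_p^p$ with respect to $\nu_p$ is at most $\|T^p\|^{1/p}(1+p^{-2})^p$, which tends to $r(T)\le1$. So the matrices $U_p^p$ are bounded. Each of their limit points is a unipotent contraction for $\nu$, and hence is the identity. Thus $U_p^p\to I$. On unipotent $d\times d$ matrices the logarithm is a fixed polynomial, so $p\log U_p=\log U_p^p\to0$. Consequently, for each fixed $l$,
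\begin{equation}\label{unip}
U_p^l=I+o(1/p).
\end{equation}

Let $\Delta=\{\xi\in\CC^d:|c\cdot\xi|\le\nu(c)\hbox{ for all }c\}$. Call $c$ smooth if $\nu(c)=1$ and exactly one $\xi\in\Delta$ satisfies $c\cdot\xi=1$. Since $\nu$ is differentiable almost everywhere, the smooth vectors are dense in its unit sphere. Therefore no non-zero vector is annihilated by all the corresponding $\xi$. So we can fix smooth vectors $c_1,\dots,c_d$ for which the corresponding $\xi_1,\dots,\xi_d\in\Delta$ are linearly independent.

\medskip
\noindent{\bf II.} \emph{Concentration of the chains.}
Fix $n\ge h$ and $i$. Put $v=v_i=c_i\cdot Z/\nu_p(c_i)$. Let $(Y_l)$ be the chain associated with $v$, with initial law $|v|^p\varphi$. For $0\le l\le n$ define
$$
\zeta_l=\frac{\bar\la^lZ(Y_l)}{v(Y_0)},\qquad\eta_l=\frac{\bar\la^lv(Y_l)}{v(Y_0)}=\frac{c_i\cdot\zeta_l}{\nu_p(c_i)} .
$$
By (\ref{chain}), for every $c\in\CC^d$,
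\begin{equation}\label{moment}
\EE|c\cdot\zeta_l|^p\le\int T^l(|c\cdot Z|^p)\,d\varphi\le\|T^l\|\,\nu_p(c)^p .
\end{equation}
In particular $\EE|\eta_l|^p\le\|T^l\|$. By (\ref{chain}) and H\"older's inequality,
$$
\bigl|(1+p^{-2})^l\,\EE\eta_l-1\bigr|\le\int|U^lv-v|\,|v|^{p-1}d\varphi\le\|U^lv-v\|_p .
$$
Hence (\ref{unip}) gives
\begin{equation}\label{mean}
\EE\eta_l=1+o(1/p).
\end{equation}

By (\ref{moment}), the second moments of $\zeta_l$ stay bounded as $p\to\infty$. By (\ref{moment}) and Chebyshev's inequality, every weak limit of the laws of $\zeta_l$ is carried by $\Delta$. By (\ref{mean}), the function $\xi\mapsto c_i\cdot\xi$ has mean $1$ under such a limit. Its modulus is at most $1$ on $\Delta$, so it equals $1$ almost surely, and the limit is the point mass at $\xi_i$. Thus for every fixed $\rho>0$ the event
$$
G=\{|\zeta_l-\xi_i|<\rho\hbox{ for }l=0,\dots,n\}
$$
satisfies $\PP(G)\to1$.

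For $t\ge0$ we have $t^p\ge1+p(t-1)$ and $\bigl(p(t-1)^+\bigr)^2\le4t^p$. We apply these inequalities with $t=|\eta_n|$ and use the Cauchy--Schwarz inequality on the complement of $G$. This gives
$$
\EE\bigl[|\eta_n|^p1_G\bigr]\ge\PP(G)+p\bigl(\EE|\eta_n|-1\bigr)-2\|T^n\|^{1/2}(1-\PP(G))^{1/2}.
$$
Since $\EE|\eta_n|\ge|\EE\eta_n|$, it follows from (\ref{mean}) that
\begin{equation}\label{good}
\EE\bigl[|\eta_n|^p1_G\bigr]>\frac12\qquad\hbox{for all large }p.
\end{equation}

\medskip
\noindent{\bf III.} \emph{Cut-off functions.}
There is a compact set $W\subset\TT$ of normalized Lebesgue measure at least $1/(4n)$ such that $\la^lW\cap\la^{l'}W=\emptyset$ whenever $0\le l,l'\le n$ and $l\not\equiv l'\pmod h$. If $\la$ has order $h$, take an arc of measure $1/(2h)$. If $\la$ has infinite order, Rokhlin's lemma gives a set $W'$ such that $W',\la W',\dots,\la^nW'$ are disjoint and have total measure greater than $1/2$. A large compact subset of $W'$ will do.

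The circles $\TT\xi_i/|\xi_i|$ are pairwise disjoint. So they have pairwise disjoint open neighbourhoods $O_i$ in the Euclidean unit sphere which are invariant under multiplication by $\TT$. The compact sets
$$
H_{i,j}=\bigl\{\la^l\omega\,\xi_i/|\xi_i|:\ \omega\in W,\ 0\le l\le n,\ l\equiv j\bigr\}\qquad(j\in\ZZ_h)
$$
are also pairwise disjoint. Choose continuous functions $g_{i,j}$ from the sphere to $[0,1]$, with pairwise disjoint supports, such that $g_{i,j}$ is supported in $O_i$ and equals $1$ near $H_{i,j}$. Extend them to $\CC^d$ by $g_{i,j}(\xi)=g_{i,j}(\xi/|\xi|)$ and $g_{i,j}(0)=0$. The second index is read modulo $h$. By compactness there is $\rho>0$ such that
\begin{equation}\label{cut}
g_{i,l}(\la^l\omega\zeta)=1\qquad(\omega\in W,\ |\zeta-\xi_i|<\rho,\ 0\le l\le n).
\end{equation}
None of these choices depends on $p$.

\medskip
\noindent{\bf IV.} \emph{Construction of the vectors.}
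Fix $p$ such that (\ref{good}) holds with this $\rho$ for all $i$. Consider the chain associated with $v=v_i$. By averaging over $\TT$ we find $\theta_i\in\TT$ such that the event
$$
G'=G\cap\bigl\{\theta_iv(Y_0)/|v(Y_0)|\in W\bigr\}
$$
satisfies $\EE[|\eta_n|^p1_{G'}]>1/(8n)$. Since $\theta_iZ(Y_l)=\la^l\theta_iv(Y_0)\zeta_l$, it follows from (\ref{cut}) that $g_{i,l}(\theta_iZ(Y_l))=1$ on $G'$ for $0\le l\le n$. For $s>0$ put
$$
f_{i,j}=\min\{1,s|Z|\}\;g_{i,j}(\theta_iZ).
$$
These functions belong to $C(K)$ and take values in $[0,1]$. They are pairwise disjoint, because the sets $O_i$ are invariant under $\TT$. By monotone convergence, for large $s$ and all $i$,
\begin{equation}\label{paths}
\EE\Bigl[|\eta_n|^p\prod_{l=0}^nf_{i,l}(Y_l)\Bigr]>\frac1{8n}.
\end{equation}
Define
$$
y_{i,0}=f_{i,n}|v_i|^p,\qquad y_{i,l+1}=f_{i,n-l-1}\,Ty_{i,l}\quad(0\le l<n).
$$
Then (a) and (c) hold, and $\|y_{i,0}\|\le\|v_i\|_p^p=1$. By (\ref{chain}) and $T_p\le T$, the left side of (\ref{paths}) is at most $\int y_{i,n}\,d\varphi\le\|y_{i,n}\|$. This proves (b).
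\end{proof}

We can now prove the multiplicity formula.

\begin{theorem}\label{main}
Let $T$ be a positive operator on a complex Banach lattice with $r(T)\le1$, and let $\la\in\TT$.
\begin{itemize}
\item[(i)] If $\la$ is a primitive $h$-th root of unity, then
$$
m(\la,T)=N_h(T).
$$
\item[(ii)] If $\la$ is not a root of unity, then $m(\la,T)=\inf_hN_h(T)$, and this number is $0$ or $\infty$.
\end{itemize}
In particular, a primitive $h$-th root of unity belongs to $\si(T)$ if and only if $T$ has an $(h,\e)$-cycle for every $\e>0$.
\end{theorem}

\begin{proof}
We prove two inequalities.

\medskip
\noindent{\bf I.} \emph{If $\mu^h=1$, then $N_h(T)\le m(\mu,T)$.}

Suppose that $m(\mu,T)<d\le N_h(T)$ for some $d\in\NN$. By (U1) and (U3) we may assume that $T$ has mutually disjoint $(h,0)$-cycles $(x_{i,j})_{j\in\ZZ_h}$, $1\le i\le d$. Then $T^nx_{i,j}\ge x_{i,j+n}$ for all $n\ge0$. Let $P$, $A$ and $B$ be as in Lemma \ref{key}. The $d$ vectors $\sum_j\bar\mu^jx_{i,j}$ are linearly independent and $P$ has rank less than $d$. So $\ker P$ contains a non-zero vector
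$$
w=\sum_{i,j}\alpha_i\bar\mu^jx_{i,j}.
$$
By disjointness $|w|=\sum_{i,j}|\alpha_i|x_{i,j}$. Therefore
$$
|\bar\mu^nT^nw-w|=\Bigl|\sum_{i,j}\alpha_i\bar\mu^{j+n}(T^nx_{i,j}-x_{i,j+n})\Bigr|\le T^n|w|-|w| .
$$
Averaging with binomial weights gives $|A^nw-w|\le B^n|w|-|w|$, and so
$$
2|w|\le|A^nw|+B^n|w|\qquad(n\in\NN).
$$
Lemma \ref{key} with $u=|w|$, $c=1$ and $k=0$ shows that $w=0$, a contradiction.

\medskip
\noindent{\bf II.} \emph{If $\la$ has order $h$ or infinite order, then $m(\la,T)\le N_h(T)$.}

Let $d\in\NN$ and $d\le m(\la,T)$. By (U2) and (U3) we may assume that Lemma \ref{tower} applies. Let $\e>0$ and $n\ge h$, and let $y_{i,l}$ be the vectors given by that lemma. We add them with geometric weights, as is done along orbits in the proof of \cite[Theorem 4.1]{MP17}:
$$
x_{i,j}=\sum_{0\le l\le n,\ l\equiv j}(1+\e)^ly_{i,l}\quad(j\in\ZZ_h),\qquad s_i=\Bigl\|\sum_jx_{i,j}\Bigr\| .
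$$
By (c) the vectors $x_{i,j}$ are pairwise disjoint. By (a),
$$
x_{i,j+1}\le y_{i,0}+(1+\e)Tx_{i,j},
$$
so that $\|(x_{i,j+1}-Tx_{i,j})^+\|\le1+\e\|T\|s_i$. By (b) we have $s_i\ge(1+\e)^n/(8n)$, which exceeds $1/\e$ for large $n$. Then the families $(x_{i,j}/s_i)_j$ are $d$ mutually disjoint $(h,\e(1+\|T\|))$-cycles. Hence $d\le N_h(T)$.

\medskip
The two inequalities prove (i). Let $\la$ have infinite order. If $\la\in\si(T)$, then $N_h(T)\ge1$ for all $h$ by II. By (i), $\si(T)$ contains all roots of unity and hence contains $\TT$. So no point of $\TT$ is isolated in $\si(T)$, and all multiplicities and all $N_h(T)$ are infinite. If $\la\notin\si(T)$, then some root of unity lies outside $\si(T)$, and $\inf_hN_h(T)=0$ by (i).
\end{proof}

\begin{corollary}\label{cyclic}
Let $T$ be positive and $r(T)\le1$. Then
$$
m(\la,T)\le m(\la^k,T)\qquad(\la\in\TT,\ k\in\ZZ).
$$
In particular, both $\si(T)\cap\TT$ and $\si_{ess}(T)\cap\TT$ are cyclic.
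\end{corollary}

\begin{proof}
If $\la$ has order $h$, apply part I of the preceding proof to $\mu=\la^k$. If $\la\in\si(T)$ has infinite order, we have seen that all multiplicities are infinite.
\end{proof}

\begin{corollary}\label{dom}
Let $0\le S\le T$ and $r(T)\le1$. Then
$$
m(\la,S)\le m(\la,T)\qquad(\la\in\TT).
$$
In particular, $\si(S)\cap\TT\subset\si(T)$ and $\si_{ess}(S)\cap\TT\subset\si_{ess}(T)$.
\end{corollary}

\begin{proof}
We have $r(S)\le1$, and every $(h,\e)$-cycle of $S$ is an $(h,\e)$-cycle of $T$.
\end{proof}

\begin{remark}
The cyclicity of $\si(T)\cap\TT$ is Dobrick's theorem \cite[Theorem 1.2]{D26}. The case $k=0$ of Corollary \ref{cyclic} contains the theorem of Lotz and Schaefer (\cite{LS68}, \cite[Theorem V.5.5]{S74}): if $r(T)$ is a Riesz point, then so is every peripheral spectral value. The inclusion $\si(S)\cap\TT\subset\si(T)$ was proved in \cite{RW97} under the assumption that $(t-1)(t-T)^{-1}$ is bounded for $t>1$. The case $\la=1$ of Corollary \ref{dom} contains the theorem of Caselles \cite{C87}: if $r(S)=r(T)$ is a Riesz point of $T$, then it is a Riesz point of $S$.
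\end{remark}

Already the case $h=1$ gives a criterion for quasi-compactness. By a Banach function lattice we mean a Banach lattice which is an ideal in the space of (classes of) measurable functions. Multiplication by the indicator of a set $F$ is denoted by $\chi_F$.

\begin{corollary}\label{doeblin}
Let $X$ be a Banach function lattice over a finite measure space $(\Omega,\nu)$, and let $T$ be positive with $r(T)=1$. If
\begin{equation}\label{small}
\sup\{\|\chi_FT^n\chi_F\|:\nu(F)\le\delta\}<1
\end{equation}
for some $n\in\NN$ and $\delta>0$, then $r_{ess}(T)<1$. The converse holds if the norm of $X$ is order continuous.
\end{corollary}

\begin{proof}
For the first assertion we may assume that $n=1$. Let $\kappa$ be the supremum in (\ref{small}). Among more than $\nu(\Omega)/\delta$ disjoint $(1,\e)$-cycles there is one, say $x$, whose support $F$ has measure at most $\delta$. From $x\le\chi_FT\chi_Fx+(x-Tx)^+$ we get $1\le\kappa+\e$, which fails for small $\e$. Thus $m(1,T)=N_1(T)\le\nu(\Omega)/\delta$, and $\si_{ess}(T)\cap\TT=\emptyset$ by Corollary \ref{cyclic}.

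If $r_{ess}(T)<1$, then $\|T^n-Q\|<1$ for some $n$ and some compact operator $Q$. For an order continuous norm, $\|\chi_FQ\|\to0$ as $\nu(F)\to0$. This gives (\ref{small}).
\end{proof}

\begin{remark}
On $L^p$-spaces, related results under the Doeblin condition were obtained by Mart\'{\i}nez \cite{Ma93}. Condition (\ref{small}) holds if $T$ maps $L^p$ into $L^q$ for some $q>p$. This is the hyperbounded case, which was treated by Miclo \cite{Mi15} for reversible Markov operators and by Gl\"uck \cite{G20} for power bounded positive operators.
\end{remark}

\section{Results on irreducible operators and permutations}

We recall the theorem of Niiro and Sawashima (\cite{NS66}, \cite[Theorems V.5.2 and V.5.4]{S74}). If $T$ is positive and irreducible and $r(T)=1$ is a pole of the resolvent, then $\si(T)\cap\TT=\Gamma_h$ for some $h$, and each point of $\Gamma_h$ has multiplicity $1$. Without the assumption on $r(T)$, the peripheral spectrum of an irreducible operator need not be a group \cite{G21}. We show that a Riesz point anywhere on the circle is enough.

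\begin{theorem}\label{irred}
Let $T$ be a positive irreducible operator with $r(T)=1$, and suppose that some $\mu\in\TT$ is a Riesz point of $T$. Then $m(\cdot,T)$ is the indicator function of $\Gamma_h$ for some $h\in\NN$. In particular, $r_{ess}(T)<1$.
\end{theorem}

\begin{proof}
Let $P$, $A$ and $B$ be as in Lemma \ref{key}. Choose $z\ne0$ with $Tz=\mu z$ and put $u=|z|$. Then $u\le Tu\le T^2u\le\cdots$. We claim that $Tu=u$.

Suppose not. The vectors $y$ such that $|y|\le c(T^ku-u)$ for some $c\ge1$ and $k\in\NN$ form a non-zero invariant ideal, which is dense by irreducibility. Since $P$ has finite rank, it maps this ideal onto $PX$. So there are $y$, $c$ and $k$ as above with $Py=z$. The vector $w=z-y$ lies in $\ker P$ and satisfies $|w|\le cT^ku$. Since $A^nz=z$ and $B^nu\ge u$, we have
$$
u\le|A^nw|+B^n|y|\le|A^nw|+c(B^nT^ku-u)\qquad(n\in\NN).
$$
Lemma \ref{key} gives $u=0$. This contradiction proves the claim.

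The rest is the classical rotation argument. The ideal generated by $u$ is invariant and therefore dense. Identify it with a space $C(K')$ so that $u=1$. Then $T1=1$ and $|z|=1$. For $a\in K'$, the probability measure $f\mapsto(Tf)(a)$ integrates $z$ to the unimodular number $\mu z(a)$. So it is carried by the set $\{z=\mu z(a)\}$. Hence $T(zf)=\mu zTf$ for all $f\in C(K')$. Multiplication by $z$ preserves moduli, so it extends to a surjective isometry $M$ of $X$, and $M^{-1}TM=\mu T$. It follows that
$$
m(1,T)=m(\mu,\mu T)=m(\mu,T).
$$
Thus $1$ is a Riesz point, and the theorem of Niiro and Sawashima applies.
\end{proof}

In Theorem \ref{irred} a pole at $\mu$ would not suffice. Also, Corollary \ref{cyclic} is false for the dimensions of eigenspaces (for positive results under further assumptions see \cite{G16}). One construction shows both facts.

\begin{example}
Let $Q$ be a positive quasinilpotent operator on a Banach lattice $X_0$. Define $T$ on $X_0\oplus X_0$ by
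$$
T(x,y)=\bigl(y+Q(x+y),\ x+Q(x+y)\bigr).
$$
Then $T$ is positive and similar to $(I+2Q)\oplus(-I)$. So $r(T)=1$, and $-1$ is a pole of the resolvent.

By \cite{S70} we may take $X_0$ infinite dimensional and $Q$ irreducible. A closed $T$-invariant ideal is invariant under the flip and under $Q\oplus Q$, so $T$ is irreducible. The invariant ideal $\{x:Q|x|=0\}$ is zero, so $Q$ is not nilpotent. Hence $1$ is not a pole of the resolvent of $T$.

If instead $Q$ is the nilpotent Jordan block on $\CC^2$, then $\dim\ker(I+T)=2$ and $\dim\ker(I-T)=1$.
\end{example}

We now find all functions which occur as $m(\cdot,T)$. By a permutation operator we mean the unitary operator on $\ell^2(\Omega)$ induced by a permutation of a non-empty finite or countable set $\Omega$. Such an operator is positive and has spectral radius $1$.

\begin{theorem}\label{perm}
Let $T$ be a positive operator on a complex Banach lattice with $r(T)=1$. Then there is a permutation operator $\Pi$ such that
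$$
m(\la,T)=m(\la,\Pi)\qquad\hbox{for all }\la\in\TT .
$$
More precisely, either $m(\cdot,T)$ is identically $\infty$, or there are numbers $n_h\in\{0,1,\dots,\infty\}$, only finitely many of them non-zero, such that
$$
m(\la,T)=\sum_{h:\ \la^h=1}n_h\qquad(\la\in\TT).
$$
\end{theorem}

\begin{proof}
If $\TT\subset\si(T)$, let $\Pi$ be the bilateral shift. Otherwise $\si(T)$ misses an arc of $\TT$. By Corollary \ref{cyclic}, $\si(T)\cap\TT$ then consists of roots of unity of bounded order, and $\Lambda=\si_{ess}(T)\cap\TT$ is a finite (possibly empty) union of groups $\Gamma_h$.

Keep $\Lambda$ fixed. For a positive operator $S$ with $r(S)\le1$ on any Banach lattice $X_0$ put $s(S)=\sum_{\la\in\TT\setminus\Lambda}m(\la,S)$. We claim that if $s(S)<\infty$, then $m(\cdot,S)$ agrees on $\TT\setminus\Lambda$ with a finite sum of indicator functions of groups $\Gamma_h$. We use induction on $s(S)$. The case $s(S)=0$ is trivial.

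Let $s(S)>0$, and let $Q$ be the spectral projection of $S$ for the finite set $\si(S)\cap(\TT\setminus\Lambda)$. A closed invariant ideal $J$ is invariant under $(\zeta-S)^{-1}$ for $|\zeta|>1$. By analytic continuation the same holds in a punctured neighbourhood of each $\la\in\TT\setminus\Lambda$. So the spectral projection of $S$ at $\la$ induces those of the operators $S_J$ and $S_{X_0/J}$ induced by $S$, and
\begin{equation}\label{add}
m(\la,S)=m(\la,S_J)+m(\la,S_{X_0/J})\qquad(\la\in\TT\setminus\Lambda).
\end{equation}
Moreover, $QJ\subset J$ and $s(S_J)=\dim QJ$. If $0<s(S_J)<s(S)$ for some $J$, the claim follows from (\ref{add}) and the induction hypothesis.

Otherwise every closed invariant ideal either lies in $\ker Q$ or contains $QX_0$. Let $J_1$ be the smallest closed invariant ideal containing $QX_0$. Let $J_0$ be the closure of the sum of all closed invariant ideals contained in $J_1\cap\ker Q$. Then $J_0\ne J_1$, and no closed invariant ideal lies strictly between them. So $S$ induces an irreducible operator on $J_1/J_0$. By (\ref{add}), it has the same multiplicities as $S$ on $\TT\setminus\Lambda$. In particular it has a Riesz point on $\TT$, and Theorem \ref{irred} completes the induction.

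Apply the claim to $T$. If $\Gamma_h\subset\Lambda$, put $n_h=\infty$. For the other $h$, let $n_h$ be the number of occurrences of $\Gamma_h$ in the sum. This gives the stated formula. A permutation with $n_h$ cycles of length $h$ for each $h$ has the same multiplicities.
\end{proof}

\section{Results on local spectral radii}

By \cite[Corollary 4.4]{MP17}, the local spectral radius of $T$ at a non-zero positive vector is an approximate eigenvalue. We show that cyclicity persists on the circle of this radius, however large $r(T)$ may be. The local resolvent of $T$ at $y$ is the analytic function $\sum_{n\ge0}\zeta^{-n-1}T^ny$ on $\{|\zeta|>r_y(T)\}$. A point of modulus at least $r_y(T)$ is called singular if this function has no analytic continuation to a neighbourhood of it.

\begin{theorem}\label{local}
Let $T$ be a positive operator on a complex Banach lattice $X$. Let $x\in X_+$, $\rho=r_x(T)>0$ and $\la\in\TT$. Suppose that $\rho\la$ is a singular point of the local resolvent of $T$ at some $y$ with $|y|\le x$. Then
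$$
\rho\la^k\in\si_{ap}(T)\qquad\hbox{for all }k\in\ZZ .
$$
\end{theorem}

\begin{proof}
We may assume that $\rho=1$. Put $\mu=\la^k$, and suppose that $\|(\mu-T)f\|\ge c\|f\|$ for some $c>0$ and all $f\in X$. Put $t=1+c/3$ and fix $q\ge2$ with $\|T\|^{2/q}<t$.

For large $p$ consider the space $C(K)$ associated with $x$ and $p$. It contains $y$. On $C(K)$ define
$$
R_\omega=(t-1)(t-\bar\omega T)^{-1}=(t-1)\sum_{n=0}^\infty t^{-n-1}\bar\omega^nT^n\qquad(\omega\in\TT).
$$
Then $\|R_\omega\|_\infty\le\beta$, where $\beta=(t-1)/(t-1-p^{-2})=1+O(p^{-2})$. Since $\|(t-\bar\mu T)f\|\ge\frac23c\|f\|$, we have $\|R_\mu\|_1\le1/2$. By Lemma \ref{interp},
\begin{equation}\label{upper}
\|R_\mu\|_q\le2^{-1/q}\beta .
\end{equation}

The $n$-th Taylor coefficient of the local resolvent at the point $t\la$ has norm $(t-1)^{-n-1}\|R_\la^{n+1}y\|$. As $\la$ is singular, the radius of convergence is at most $t-1$. Hence $\limsup_n\|R_\la^ny\|^{1/n}\ge1$, and the second inequality in (\ref{norms}) shows that $\|R_\la\|_p\ge1$. Choose $f\in C(K)$ such that $\|f\|_p^p\le1+1/p$ and such that $v=R_\la f$ satisfies $\|v\|_p=1$.

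Let $(Y_n)$ be the chain associated with $v$, with initial law $|v|^p\varphi$. Let $\tau$ be independent of the chain, with
$$
\PP(\tau=n)=\beta^{-1}(t-1)t^{-n-1}(1+p^{-2})^n\qquad(n\ge0).
$$
Then $\sum_n\PP(\tau=n)\bar\omega^nT_p^n=\beta^{-1}R_\omega$. Put $\eta=\bar\la^\tau f(Y_\tau)/v(Y_0)$ and $b=p/q$. By (\ref{chain}) we have $\EE\eta=\beta^{-1}$ and $\EE[|\eta|^p\mid\tau=n]\le2\|T\|^n$. Jensen's inequality and the choice of $q$ give
$$
\EE|\eta|^{2b}\le\sum_{n=0}^\infty\PP(\tau=n)\bigl(2\|T\|^n\bigr)^{2/q}\le M
$$
for all large $p$, where $M$ does not depend on $p$. Therefore
$$
\EE|\eta-1|^2\le M^{1/b}-2\beta^{-1}+1\to0\qquad(p\to\infty).
$$

Let $\Phi(\zeta)=|\zeta|^b(\zeta/|\zeta|)^k$ and $\Phi(0)=0$. This function is continuous and multiplicative on $\CC$. Since $\eta\to1$ in probability and $\EE|\eta|^{2b}\le M$, the Cauchy--Schwarz inequality gives $\EE\bigl|\Phi(\eta)-|\eta|^b\bigr|\to0$. Also $\EE|\eta|^b\ge\beta^{-b}\to1$. Thus
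\begin{equation}\label{lower}
\liminf_{p\to\infty}|\EE\Phi(\eta)|\ge1 .
\end{equation}
On the other hand, $\Phi(\eta)=\bar\mu^\tau\Phi(f(Y_\tau))/\Phi(v(Y_0))$. By (\ref{chain}), H\"older's inequality and (\ref{upper}),
$$
|\EE\Phi(\eta)|\le\beta^{-1}\int|R_\mu(\Phi\circ f)|\,|v|^{p-b}d\varphi\le\beta^{-1}\|R_\mu\|_q\|\Phi\circ f\|_q\le\Bigl(\frac{1+1/p}2\Bigr)^{1/q}.
$$
Since $q$ is fixed, this contradicts (\ref{lower}).
\end{proof}

\begin{corollary}
Let $T$ be positive, and let $Tz=\rho\la z$ with $z\ne0$, $\rho>0$ and $\la\in\TT$. If $r_{|z|}(T)=\rho$, then $\rho\la^k\in\si_{ap}(T)$ for all $k\in\ZZ$.
\end{corollary}

\begin{proof}
The local resolvent at $z$ is $(\zeta-\rho\la)^{-1}z$. Apply Theorem \ref{local} with $x=|z|$ and $y=z$.
\end{proof}

\begin{remark}
If $r(T)=1$, the uniform boundedness principle shows that each point of $\si(T)\cap\TT$ is singular for some local resolvent. So the case $\rho=r(T)$ of Theorem \ref{local} is again the theorem of \cite{D26}. The singular points of a single local resolvent need not form a cyclic set. For the cyclic shift on $\CC^4$ and $y=x=(2,1,0,1)$ they form the set $\Gamma_4\setminus\{-1\}$.
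\end{remark}

\end{document}
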